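# A SHORT PROOF OF THE RIGIDITY OF RIGHT-ANGLED COXETER GROUPS OF ARBITRARY RANK.

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $W$ be a group generated by a set $S$ of involutions, and write $m_{s,t}$ for the order of $st$. One calls $(W,S)$ a *Coxeter system*, and $S$ a *Coxeter set* for $W$, when
$$W=\langle\, S \mid (st)^{m_{s,t}}=1 \text{ whenever } m_{s,t}<\infty\,\rangle .$$
The matrix $(m_{s,t})$ is the *type* of the system. The cardinal $|S|$, which may be infinite, is its *rank*. The group $W$ is *rigid* if any two of its Coxeter sets are related by a bijection preserving the numbers $m_{s,t}$ or, equivalently, by an automorphism of $W$.

**Definition 1 (Right angles).** A Coxeter system is *right-angled* if $m_{s,t}\in\{2,\infty\}$ for all $s\neq t$. A Coxeter group is *right-angled* if it has such a system.

In finite rank, the rigidity of right-angled Coxeter groups goes back to the 1990 thesis of E.R. Green [G]. It was obtained again by D.G. Radcliffe [R], [R3], by T. Hosaka [H], and by C. Cunningham, A. Eisenberg, A. Piggott and K. Ruane [CEPR]. The elementary arguments of [R] and [CEPR] count elements of finite sets, and the data they use do not determine the type in infinite rank (see Example 2).

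In 2004, A. Castella [C] proved rigidity in every rank. He reports that this also follows from Chapter 5 of Radcliffe's thesis [R2], which we have not seen. Following J. Tits [T], Castella passes to the abelianization and reduces the question to his main theorem, a statement about a set $E$ with a reflexive symmetric relation $R$. Write $[E]$ for the $\mathbb F_2$-vector space of finite subsets of $E$, and $[E]_c$ for the set of those whose elements are pairwise related.

The purpose of this note is to give a shorter proof of that theorem and of its consequence.

**Theorem** (Section 2.3, assertion 1 of Theorem 1). *Let $(E,R)$ and $(E',R')$ be sets with reflexive symmetric relations. If some linear isomorphism $[E]\to[E']$ carries $[E]_c$ onto $[E']_c$, then $(E,R)\cong(E',R')$.*

**Theorem** (Section 3, Theorem 2). *Every right-angled Coxeter group, of finite or infinite rank, is rigid.*

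The idea is to regard $E$ and $E'$ as two bases of one space, which contains the single set $Q=[E]_c=[E']_c$, and to give each $v\in Q$ the label
$$L(v)=\{u\in Q\mid u+v\in Q\}.$$
Both changes of basis are block triangular for inclusion of labels, so each label occurs equally often in the two bases. Any bijection $E\to E'$ preserving labels is then an isomorphism. There is no need to match maximal cliques or cells beforehand, to pass to a quotient graph, or to lift an isomorphism from it.

The first part recalls, with proofs, the reduction to the abelianization. The second proves both assertions of Castella's main theorem and compares the argument with earlier ones. The third deduces rigidity, and two examples follow. We do not treat the description of automorphism groups given in the rest of [C].

## 1. Preliminaries.

### 1.1. Generalities on groups and vector spaces.

For a group $W$, let $w\mapsto\overline w$ be the map onto the abelianization $W^{ab}$. Let $\overline F\subseteq W^{ab}$ be the image of the set of elements of finite order.

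Addition in $[E]$ is symmetric difference. We identify $x\in E$ with $\{x\}$, so that $E$ is a basis of $[E]$. A basis vector *occurs* in a vector $v$ if its coefficient in the expansion of $v$ is nonzero.

Besides the axiom of choice and the Cantor–Bernstein theorem, we use two textbook facts.

**(A)** An element of finite order in an amalgamated free product $G_1*_HG_2$ is conjugate to an element of $G_1$ or of $G_2$ ([S], Ch. I, §1.3).

**(B)** In any vector space, the cardinal of a basis is at most that of any spanning set.

### 1.2. The right-angled case.

Let $(W,S)$ be a right-angled Coxeter system, and let $[S]_c$ be the set of finite subsets of $S$ whose elements commute pairwise. The next two propositions are classical (see [T] and [G]).

**Proposition 1.** *Every element of finite order in $W$ is conjugate to a product of pairwise commuting elements of $S$. Consequently, every Coxeter system of $W$ is right-angled.*

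*Proof.* For $X\subseteq S$, the subgroup $W_X=\langle X\rangle$ is presented by $X$ and the defining relations involving only $X$. Indeed, the map to $W$ from the group so presented has a left inverse, obtained by killing $S\setminus X$.

Let $w$ have finite order. Choose a finite $X\subseteq S$, as small as possible, such that $W_X$ contains a conjugate of $w$. If $s,t\in X$ did not commute, no defining relation would involve both, and we would have
$$W_X=W_{X\setminus\{s\}}*_{W_{X\setminus\{s,t\}}}W_{X\setminus\{t\}} .$$
By (A), this contradicts the choice of $X$. So the elements of $X$ commute, which proves the first assertion.

In particular, every element of $W$ has order $1$, $2$ or $\infty$. This applies to the product of two elements of any Coxeter set, whence the second assertion. ∎

**Proposition 2.** *The map $\pi_S:[S]\to W^{ab}$, $X\mapsto\prod_{s\in X}\overline s$, is an isomorphism, and $\pi_S([S]_c)=\overline F$.*

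*Proof.* Abelianizing the presentation leaves only the relations $\overline s^{\,2}=1$, so $\pi_S$ is an isomorphism. A product of commuting involutions has finite order, so $\pi_S([S]_c)\subseteq\overline F$. Proposition 1 gives the reverse inclusion, since conjugate elements have the same image in $W^{ab}$. ∎

## 2. Tools.

### 2.1. Sets with a relation.

**Definition 2 (Relations).** As in [C], a *set with a relation* is a pair $(E,R)$ with $R$ reflexive and symmetric. An *isomorphism* $(E,R)\to(E',R')$ is a bijection $f$ such that $xRy\iff f(x)R'f(y)$.

For $X,Y\subseteq E$, we write $XR_{\mathcal P}Y$ if $xRy$ for all $x\in X$ and $y\in Y$. We call $X$ *commutative* if $XR_{\mathcal P}X$. Thus $[E]_c$ consists of the finite commutative subsets, including the empty set and the singletons.

**Lemma 1.** *For $X,Y\in[E]_c$, we have $X+Y\in[E]_c\iff XR_{\mathcal P}Y$.*

*Proof.* If $XR_{\mathcal P}Y$, then $X\cup Y$ is commutative, and so is its subset $X+Y$. For the converse, note that any $x\in X$ and $y\in Y$ lie together in one of the three sets $X$, $Y$, $X+Y$. ∎

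### 2.2. Labelled bases.

**Lemma 2.** *Let $B$ and $B'$ be bases of a vector space, and let $L$ be a map from $B\cup B'$ to a partially ordered set. Assume that $L(x)\le L(y)$ whenever $x$ belongs to either basis and $y$ occurs in the expansion of $x$ in the other. Then there is a bijection $f:B\to B'$ with $L(f(x))=L(x)$ for all $x\in B$.*

*Proof.* Fix a value $\lambda$ of $L$, and put
$$N=\{x\in B\mid L(x)=\lambda\},\qquad N'=\{y\in B'\mid L(y)=\lambda\}.$$
Let $p$ be the projection onto the span of $N$ that kills $B\setminus N$.

Take $x\in N$, expand it in $B'$, and apply $p$. This writes $x$ as a linear combination of the vectors $p(y)$, where $y\in B'$ occurs in $x$. If such a $p(y)$ is nonzero, then some $z\in N$ occurs in the expansion of $y$ in $B$. In that case
$$\lambda=L(x)\le L(y)\le L(z)=\lambda,$$
so $y\in N'$.

Hence $p(N')$ spans the space with basis $N$, and (B) gives $|N|\le|N'|$. By symmetry, $|N|=|N'|$. To obtain $f$, choose a bijection $N\to N'$ for each $\lambda$. ∎

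### 2.3. Main theorem.

The following notions from [C] are needed only for assertion 2 below. They play no part in the proof of rigidity.

**Definition 3 (Cells and kernels).** For $X\subseteq E$, let $C(X)$ be the set of elements related to every element of $X$. The *cell* of $x\in E$ is $C^2(x)=C(C(\{x\}))$. A *kernel* is an equivalence class $N$ for the relation "to have the same cell", and $Cel(N)$ is the common cell of its elements. The set of kernels is denoted by $\mathcal N$.

Since $x\in C(x)$, we have $C^2(x)\subseteq C(x)$, so cells are commutative. Since $x\in C^2(x)$, kernels are commutative too. Thus $(\mathcal N,R_{\mathcal P})$ is a set with a relation. Primes denote the corresponding objects for $(E',R')$.

**Theorem 1** ([C], Théorème 1). *Let $(E,R)$ and $(E',R')$ be sets with a relation, of any cardinality. Let $\varphi:[E]\to[E']$ be a linear isomorphism with $\varphi([E]_c)=[E']_c$.*

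1. *There is an isomorphism $f:(E,R)\to(E',R')$.*
2. *For each $N\in\mathcal N$, there is a unique $N'\in\mathcal N'$ with $\varphi([Cel(N)])=[Cel(N')]$. It satisfies $|N'|=|N|$, and $N\mapsto N'$ is an isomorphism $(\mathcal N,R_{\mathcal P})\to(\mathcal N',R'_{\mathcal P})$.*

*Proof.* Identify $[E]$ with $[E']$ through $\varphi$. Then $E$ and $E'$ are two bases of one space, and both lie in $Q=[E]_c=[E']_c$. For $v\in Q$, put
$$L(v)=\{u\in Q\mid u+v\in Q\}.$$
This definition refers to neither basis. On the other hand, Lemma 1 describes $L(v)$ in each of them. If we view $v$ as a finite subset of either basis, then

$(*)$ $\quad L(v)$ *consists of the finite commutative subsets of that basis whose elements are related to every element of $v$.*

*Assertion 1.* By $(*)$, we have $L(v)\subseteq L(y)$ whenever $y$ occurs in the expansion of $v\in Q$ in either basis. Lemma 2 therefore gives a bijection $f:E\to E'$ with $L(f(x))=L(x)$ for all $x$. For $x,y\in E$, we obtain
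$$xRy\iff x+y\in Q\iff f(x)+y\in Q\iff f(x)+f(y)\in Q\iff f(x)R'f(y).$$
The second equivalence uses $L(x)=L(f(x))$ and $y\in Q$. The third uses $L(y)=L(f(y))$ and $f(x)\in Q$. So $f$ is an isomorphism.

*Assertion 2.* Let $x\in E$, and view $v\in Q$ as a subset of $E$. By $(*)$,
$$L(x)\subseteq L(v)\iff C(x)\subseteq C(v)\iff v\subseteq C^2(x).$$
As cells are commutative, it follows that
$$[C^2(x)]=\{v\in Q\mid L(x)\subseteq L(v)\}.$$
The same formula holds in the basis $E'$, and $L(x)=L(f(x))$. Hence $[C^2(x)]=[C'^2(f(x))]$.

Being an isomorphism, $f$ induces an isomorphism $N\mapsto f(N)$ from $(\mathcal N,R_{\mathcal P})$ onto $(\mathcal N',R'_{\mathcal P})$ that preserves cardinals. We have just shown that $[Cel(N)]=[Cel(f(N))]$, so $N'=f(N)$ has the required properties. It is unique because $[Cel(N')]$ determines $Cel(N')$, which determines $N'$. ∎

**Comments.** **a.** Lemma 1 is Remarque 5b of [C], and it also appears in [CEPR]. For $v\ne0$, the set $L(v)\setminus\{0\}$ is the star of $v$ in the *clique graph* of [CEPR]. The vertices of that graph are the nonempty finite commutative subsets, two being adjacent when their union is commutative. Those authors also order stars by inclusion, and they recover a finite graph by induction along this order.

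**b.** Sorting generators into classes and comparing the sizes of the classes is a strategy shared with [R] and [C]. Doing so by dimension, which works in infinite rank, is found in [C]. Lemma 2 is a form of the familiar fact that mutually inverse block triangular matrices have mutually inverse diagonal blocks.

**c.** The simplification comes from applying Lemma 2 directly to the two bases, with labels common to both. The proof in [C] first matches the cells of $E$ with those of $E'$ (Proposition 5) and shows that the matching respects the relations (Proposition 6). It then transfers the matching to kernels (Proposition 3), compares their cardinals in quotient spaces, and lifts the result to $E$ (Lemme 1 and Proposition 4). Here Lemma 2 and one line of equivalences replace all these steps, and the matching of cells and kernels is a consequence.

## 3. On the rigidity of right-angled Coxeter groups.

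**Theorem 2.** *Every right-angled Coxeter group, of finite or infinite rank, is rigid.*

*Proof.* Let $S$ and $S'$ be Coxeter sets for a right-angled Coxeter group $W$, each equipped with the relation of commutation. Both systems are right-angled by Proposition 1. By Proposition 2, the map $\pi_{S'}^{-1}\circ\pi_S$ is a linear isomorphism $[S]\to[S']$ carrying $[S]_c$ onto $[S']_c$.

Assertion 1 of Theorem 1 gives a bijection $f:S\to S'$ such that $s$ and $t$ commute exactly when $f(s)$ and $f(t)$ do. In both types, an off-diagonal entry is $2$ for a commuting pair and $\infty$ otherwise. Hence $f$ preserves the entries, and it extends to an automorphism of $W$ carrying $S$ onto $S'$. ∎

## Examples.

**Example 1.** Let $S=\{a,b,c\}$, with $m_{a,b}=m_{b,c}=2$ and $m_{a,c}=\infty$. Then $S'=\{ab,b,c\}$ is another Coxeter set. In $[S]$, the two bases are $\{a,b,c\}$ and $\{a+b,b,c\}$, and $Q=\{0,a,b,c,a+b,b+c\}$. The labels are
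$$L(a)=L(a+b)=\{0,a,b,a+b\},\qquad L(b)=Q,\qquad L(c)=\{0,b,c,b+c\}.$$
In the expansion $a=(a+b)+b$, the term $b$ has a strictly larger label and is killed by the projection of Lemma 2. The resulting isomorphism sends $a$ to $ab$ and fixes $b$ and $c$.

**Example 2.** Let $E_k$ be the disjoint union of a countably infinite set $Z$, a finite set $A$ with $k\ge1$ elements, and a point $b$. Declare the only unrelated pairs to be $\{a,b\}$ with $a\in A$. There are exactly $k$ of them, so the $E_k$ are pairwise nonisomorphic.

The maximal commutative subsets are $Z\cup A$ and $Z\cup\{b\}$. These sets and their intersection are countably infinite for every $k$, so the cardinals used in the inclusion–exclusion argument of [R] do not determine $k$.

Nor does the clique graph determine $k$. Its vertices fall into three countably infinite classes: those contained in $Z$, those meeting $A$, and those containing $b$. Two distinct vertices are nonadjacent exactly when one is in the second class and the other in the third.

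In Lemma 2, by contrast, $A$ is the set of basis vectors with label $[Z\cup A]$. The corresponding projection discards $Z$ and $b$, and leaves a space of dimension $k$.
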